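\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\title[Long time stability of KAM tori]{A short proof of the long time stability of KAM tori for the nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KAM tori, long time stability, nonlinear Schr\"odinger equation.}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\eps}{\varepsilon}

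\begin{document}

\begin{abstract}
We give a short, self-contained proof that the nonlinear Schr\"odinger equation on $\T^d$ with a typical convolution potential has linearly stable KAM tori which are stable for polynomially long times, as stated by He, Shi and Yuan. Neither the T\"oplitz--Lipschitz property nor tame norms are used. For tori with prescribed sites and actions we need a condition on the distribution of the potential, and we show by an example that it cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}

We study the solutions that start near an invariant torus of the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
-\ii\dot u=-\Delta u+V*u+\eps F'(|u|^2)u,\qquad x\in\T^d,\ d\ge1 .
\end{equation}
Here $F$ is real analytic on $[0,\infty)$, and $V*$ multiplies the Fourier coefficient $u_a$ by a real number $\hat V(a)$. We write $\langle a\rangle=\max(|a|,1)$ and $\|u\|_{H^p}^2=\sum\langle a\rangle^{2p}|u_a|^2$.

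KAM tori for PDEs were first constructed in one space dimension \cite{K,W}. In higher dimension the normal frequencies form large clusters, and the first tori were found by Bourgain \cite{B98}. Eliasson and Kuksin \cite{EK} obtained tori which are also \emph{linearly stable}. By this we mean that the linearized flow is bounded transversally to the torus and that all its Lyapunov exponents vanish. To impose infinitely many second Melnikov conditions, they carry the T\"oplitz--Lipschitz property through the iteration. See \cite{GXY,PX} for variants adapted to translation invariant equations.

For the nonlinear flow one asks for \emph{long time stability} of the torus $\cT$:
\begin{equation}\label{stab}
d_{H^p}(u(0),\cT)<\delta\quad\Longrightarrow\quad d_{H^p}(u(t),\cT)<2\delta\ \text{ for }|t|<\delta^{-M}.
\end{equation}
Estimates of this kind are known near the origin \cite{B96,DS,BG}, near plane waves \cite{FGL}, and near KAM tori when $d=1$ \cite{CLY}. Shorter times are treated in \cite{MP,HSY0}. He, Shi and Yuan \cite[Theorem 1.1]{HSY} state that, for every $d$, small $\eps$ and typical analytic $V$, equation \eqref{nls} has a linearly stable KAM torus satisfying \eqref{stab} for all small $\delta$, with
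\begin{equation}\label{range}
M\approx\eps^{-2/3},\qquad p\ge 80(4d)^{4d}(M+7)^4+1 .
\end{equation}
Their argument runs the scheme of \cite{EK} together with the tame norms of \cite{CLY}. Our purpose is to give a proof which needs neither.

To give ``typical'' a meaning, fix compact intervals $I_a\subset[-C_0\langle a\rangle^{-1},C_0\langle a\rangle^{-1}]$ of positive length. Let $\PP$ be the law under which the $\hat V(a)$ are independent and uniform in $I_a$. Exponentially shrinking intervals give the analytic potentials of \cite{EK,HSY}. Throughout, $M$ is a positive integer.

\begin{thm}\label{main}
Fix a nonempty finite set $\cA\subset\Z^d$ and actions $q_a>0$, $a\in\cA$. There are $\eps_0,c>0$ such that, for $0<\eps<\eps_0$, each statement below holds for all $V$ outside a set of probability at most $\eps^c$. This set does not depend on $M,p,\delta$, and $\delta_0>0$ does not depend on $V$.
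\begin{enumerate}
\item[(i)] Equation \eqref{nls} has a KAM torus $\cT$ of dimension $\#\cA$ close to the torus $\{|u_a|^2=q_a\text{ on }\cA,\ u_a=0\text{ off }\cA\}$. It is linearly stable in $H^p$ for all $p>d/2$.
\item[(ii)] Suppose that for some $c_0,\nu>0$ and $K_*\in\mathbb N\cup\{\infty\}$,
\begin{equation}\label{room}
|I_a|\ge c_0\langle a\rangle^{-\nu}\qquad\text{for }|a|\le K_* .
\end{equation}
Let $p\ge3M(d+1)^{d+1}\big(d(M+d+5)+\nu\big)$. If $\eps<\eps_1(p)$, then $\cT$ satisfies \eqref{stab} for all $0<\delta<\delta_0$ with $\delta^{-3M/p}\le K_*$, where $\delta_0$ is independent of $K_*$. The condition $\eps<\eps_1(p)$ is not needed if $H^p$ is given the equivalent norm with weights $\max(|a|,C_1p)^p$, for a suitable constant $C_1$.
\item[(iii)] Without assuming \eqref{room}, there is $q=q(V)>0$ such that the one-dimensional torus $\{\sqrt q\,e^{\ii\varphi}\}$ is linearly stable and satisfies \eqref{stab} for every $M$, every $p\ge48d^2M(M+2)^3$ and all $0<\delta<\delta_0$.
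\end{enumerate}
\end{thm}

The bound on $p$ in (iii) follows from \eqref{range}, and so does the one in (ii) if $\nu\le(4d)^{2d}(M+7)^3$. Theorem 1.1 of \cite{HSY} is worded as the existence of a stable torus, and in that form it is contained in (iii). The argument of \cite{HSY} aims at more, namely at the torus with any given $\cA$ and $q$ \cite[Theorem 2.13]{HSY}. It imposes polynomial non-resonance conditions on the modes $|a|\le\delta^{-(M+1)/(p-1)}$, and the corresponding measure estimate is not written out. Part (ii) is this stronger statement, under the hypothesis \eqref{room} that such modes have room to vary. Potentials of any prescribed finite smoothness allow $K_*=\infty$, hence all small $\delta$. Analytic potentials allow any finite $K_*$, but not $K_*=\infty$. Without \eqref{room} the stronger statement is false.

\begin{prop}\label{counter}
Let $d\ge2$, $F(t)=(t-1)^4$, $\cA=\{0\}$ and $q_0=1$. The perturbation vanishes to fourth order on $\cT=\{e^{\ii\varphi}\}$, so $\cT$ is the KAM torus. There is an absolute constant $p_*$ such that, for every analytic $V$, every $\eps>0$, $p\ge p_*$ and $M\ge3$, property \eqref{stab} fails for all sufficiently small $\delta$.
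\end{prop}

Parts (i) and (ii) are deduced at the end of section \ref{s2} from a KAM theorem and a stability theorem. The proof rests on three points.
\begin{enumerate}
\item[i)] A Hamiltonian is measured by the supremum of its coefficients, as in \cite{FG}. By momentum conservation the bracket estimates are then those of finite dimension, and $p$ does not enter the iteration. As in \cite{CLY,HSY}, we use Kolmogorov's scheme on a domain that does not shrink to a point.
\item[ii)] No asymptotic structure is propagated. At every step the normal frequencies are approximate eigenvalues of the linearized NLS equation, and two of them can be compared directly because the relevant operator is symmetric (Lemma \ref{compare}). This is the main simplification. It is combined with a pigeonhole argument over scales, which is a form of the induction in \cite{EK} and of the ``cuts'' in \cite{PX}.
\item[iii)] Stability follows from one polynomial approximate first integral, obtained from a formal Birkhoff normal form. Its coefficients are controlled by the third largest index, as in \cite{DS,Gr}. We give the actions degree one, since at distance $\delta$ from $\cT$ they deviate by $O(\delta)$.
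\end{enumerate}

\begin{rem}
For analytic $V$ and tori of dimension at least two, we prove \eqref{stab} only in the range of $\delta$ given by \emph{(ii)}. We do not know whether it holds for all small $\delta$ in that case.
\end{rem}

\begin{rem}
The smallness of $\eps$ depends on $p$ in \emph{\cite[Theorem 2.12]{HSY}} too. In the standard norm this is forced by the constant $2$. Around $\sqrt q\,e^{\ii a\cdot x}$, with $a\ne0$ and $F''(q)\neq0$, the linearized flow moves an amplitude of order $\eps$ from the mode $0$ to the mode $2a$, whose weight is $|2a|^p$.
\end{rem}

Section \ref{s2} contains the notation and the two theorems. Section \ref{s3} treats the small divisors and the homological equation. The KAM theorem is proved in section \ref{s4} and the stability theorem in section \ref{s5}. Section \ref{s6} proves Theorem \ref{main}(iii) and Proposition \ref{counter}.

\section{Main results}\label{s2}

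\subsection{Preliminary}
Put $n=\#\cA$, $\cL=\Z^d\setminus\cA$ and $\lambda_a=|a|^2+\hat V(a)$. Constants $C,c$ may depend on $d,\cA,q,F,C_0$ and on the lengths $|I_a|$ for $a$ in a finite set determined by $\cA$ and $C_0$. We always take $\eps$ small.

\subsubsection{Hamiltonian formulation of NLS equation}
Set $u_a=\sqrt{q_a+r_a}\,e^{\ii\varphi_a}$ on $\cA$ and $u_a=z_a$ on $\cL$, and write $y=(r,z)$. With the normalized measure on $\T^d$, equation \eqref{nls} reads $\dot f=\{H_0,f\}$, where
\begin{gather*}
H_0=\sum_{\cA}\lambda_ar_a+\sum_{\cL}\lambda_a|z_a|^2+\eps\int_{\T^d}F(|u|^2)\,dx,\\
\ad_Hf=\{H,f\}=\partial_rH\cdot\partial_\varphi f-\partial_\varphi H\cdot\partial_rf+\ii\sum_{\cL}(\partial_{\bar z_a}H\,\partial_{z_a}f-\partial_{z_a}H\,\partial_{\bar z_a}f).
\end{gather*}
Write $z^+=z$, $z^-=\bar z$, and consider monomials
\[
\mm=e^{\ii k\cdot\varphi}r^\alpha z_{a_1}^{\sigma_1}\cdots z_{a_l}^{\sigma_l},\qquad k\in\Z^{\cA},\quad |a_1|\ge\dots\ge|a_l| .
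\]
Let $|k|=\sum|k_a|$ and $\pi k=\sum k_aa$. Let $\mu_i=\langle a_i\rangle$ for $i\le l$ and $\mu_i=1$ for $i>l$. Define $\kappa_a=k_a$ on $\cA$ and $\kappa_a=\sum_{a_i=a}\sigma_i$ on $\cL$. We use the following terms.
\begin{itemize}
\item The \emph{degree} of $\mm$ is $|\alpha|+l$, its \emph{size} is $\max(|k|^n,\mu_3)$, and its \emph{momentum} is $\sum\kappa_aa$.
\item $\mm$ is \emph{trivial} if $\kappa=0$. It is \emph{balanced} if $k=0$ and $\sum_{|a_i|=\varrho}\sigma_i=0$ for every $\varrho$.
\item $\mm$ is \emph{high} if it has degree at least $3$ or equals some $r_ar_b$. Otherwise it is \emph{low}.
\end{itemize}
A \emph{Hamiltonian} is a real series of zero momentum monomials; additive constants are dropped. If $P$ is high, then $\ad_P$ raises the degree by at least one. The letter $N$ denotes
\[
N=\sum_{\cA}\Omega_ar_a+\sum_{\cL}\Omega_a|z_a|^2,\qquad \Omega_a=|a|^2+O(1)\text{ real},\qquad\omega=(\Omega_a)_{a\in\cA}.
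\]
Thus $\{N,\mm\}=\ii D\mm$, where $D=\sum\kappa_a\Omega_a$ is the \emph{divisor} of $\mm$.

\subsubsection{The norm}
We write a series $f$ with coefficients $f_{k\alpha\mathbf j}$ symmetric in $\mathbf j\in(\cL\times\{\pm\})^l$. They are measurable functions of $V$ on a set $\cO$, possibly a single point. Let $[\,\cdot\,]$ be the supremum on $\cO$ plus the Lipschitz constant with respect to $\sup_a|\hat V(a)|$. Define
\[
|f|_s=\sum_{k,\alpha,l}e^{s|k|}s^{|\alpha|+l}\sup_{\mathbf j}\,[f_{k\alpha\mathbf j}],
\]
and let $\Pi_bf$ be the part of $f$ with momentum $b$.

\begin{lem}\label{norm}
The norm $|\cdot|_s$ is a Banach algebra norm. If $S$ has zero momentum and $0<2h<s$, then
\begin{equation}\label{lie}
|\{S,f\}|_{s-h}\le2h^{-2}|S|_s|f|_s,\qquad \frac1{j!}|\ad_S^jf|_{s-2h}\le(6h^{-2}|S|_s)^j|f|_s .
\end{equation}
If $p>d/2$, then $(\Pi_bf)_{b\in\Z^d}$ converges absolutely for $y$ in an $H^p$ ball depending on $p,s$. It defines an analytic map into $H^p$, bounded by $C_{p,s}|f|_s$. The same holds for the vector field of a Hamiltonian $f$.
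\end{lem}

\begin{proof}
Symmetrization does not increase the supremum, which gives the algebra property. Consider the sum over $\cL$ in $\{S,f\}$. Once the Fourier mode and the other indices of $S$ are fixed, zero momentum leaves at most two choices for the contracted variable $z_a^\pm$. Hence
\[
|\{S,f\}|_s\le2\,\big(\partial_s|S|_s\big)\big(\partial_s|f|_s\big).
\]
By convexity $\partial_s|f|_s\le|f|_{s+h}/h$, which gives the first bound. For the second, take $j$ steps of length $h/j$ from $s-h$ to $s-2h$. Each costs a factor $2j|S|_s/h^2$, and $j^j\le3^jj!$.

Put $\zeta_a=|z_a|+|z_{-a}|$, with $z=0$ on $\cA$. The series $\Pi_bf$ is dominated by
\[
\sum_{k,\alpha,l}\sup_{\mathbf j}|f_{k\alpha\mathbf j}|\,|r^\alpha|\,(\zeta^{*l})_{b-\pi k}.
\]
Now $H^p$ is an algebra, and the shift by $\pi k$ has norm at most $C_p\langle k\rangle^p$. The same bound holds on a complex neighbourhood, so the map is analytic. For the vector field, apply this to $\partial_rf$, $\partial_\varphi f$ and $\sum_b\partial_{\bar z_b}f$.
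\end{proof}

\subsubsection{NLS equation as an identity between series}
Let
\[
U_0=\sum_{\cA}\sqrt{q_a}\,e^{\ii\varphi_a},\qquad \uu_0=\sum_{\cA}\sqrt{q_a+r_a}\,e^{\ii\varphi_a}+\sum_{\cL}z_a ,
\]
so that $u_b=\Pi_b\uu_0$. Fix a contour around the range of $|U_0|^2$, on and inside which $F$ is holomorphic. For $\zeta$ on it, $(\zeta-U_0\bar U_0)^{-1}$ is analytic in a fixed strip. By the Neumann series there are $s_0,\rho_0>0$ such that $|(\zeta-\uu\bar\uu)^{-1}|_s\le C$ whenever $s\le s_0$ and $|\uu-U_0|_s\le\rho_0$. Cauchy's formula then defines $F(\uu\bar\uu)$, $F'(\uu\bar\uu)$ and $F''(\uu\bar\uu)$, with bounded norms. This construction commutes with continuous unital algebra homomorphisms. We decrease $s_0$ so that $|\uu_0-U_0|_{s_0}\le\rho_0/2$. The perturbation in $H_0$ equals $\eps\Pi_0F(\uu_0\bar\uu_0)$, so its norm is at most $C\eps$.

\begin{defn}
A \emph{model} of width $s\le s_0$ is a pair $(H,\uu)$, where $H=N+Q$ is a Hamiltonian, $|Q|_s<\infty$, $|\uu-U_0|_s\le\rho_0$, and, coefficient by coefficient,
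\begin{equation}\label{model}
\{H,\Pi_b\uu\}=\ii\lambda_b\Pi_b\uu+\ii\eps\,\Pi_b\big(F'(\uu\bar\uu)\uu\big),\qquad b\in\Z^d .
\end{equation}
We put $\Psi(\varphi,y)=\sum_b\Pi_b\uu(\varphi,y)\,e^{\ii b\cdot x}$.
\end{defn}

The pair $(H_0,\uu_0)$ is a model, and we call its map $\Psi_0$.

\begin{lem}\label{inv}
Let $(H,\uu)$ be a model of width $s$ and let $p>d/2$.
\begin{enumerate}
\item[(a)] Near $y=0$, $H$ has a local flow in $H^p$, and $\Psi$ maps its orbits to solutions of \eqref{nls}.
\item[(b)] Let $S$ be a Hamiltonian with $|S|_s\le h^2/12$ and $|\{S,N\}|_s<\infty$, and let $T=e^{\ad_S}$. If $|T\uu-U_0|_{s-2h}\le\rho_0$, then $(TH,T\uu)$ is a model of width $s-2h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The flow of $N$ is isometric and the vector field of $Q$ is analytic, so Duhamel's formula gives the local flow. Along an orbit, $\frac d{dt}\mm=\{H,\mm\}$ for each monomial. Integrating and summing, we get
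\begin{equation}\label{chain}
\tfrac d{dt}f=\{H,f\}
\end{equation}
whenever $f$, $\{N,f\}$ and $\{Q,f\}$ converge absolutely, with bounded sums, near $y=0$. For $f=\Pi_b\uu$ this holds by Lemma \ref{norm} and \eqref{model}. The evaluation $f\mapsto\sum_b\Pi_bf(\varphi,y)e^{\ii b\cdot x}$ is a homomorphism which respects conjugation. Hence \eqref{model} becomes \eqref{nls}.

(b) The operator $\ad_S$ is a derivation of the product and of the bracket, and it commutes with conjugation and with every $\Pi_b$. By the Leibniz formula $T$ preserves products and brackets. The sums involved converge by \eqref{lie}, and the only unbounded term, $\ad_N$, acts on each coefficient separately. Now apply $T$ to \eqref{model}.
\end{proof}

\subsection{Main results}
Let $\mathcal R(m,K,\tau)$ be the set of $V\in\cO$ for which $|D|<K^{-\tau}$ for some nontrivial zero momentum monomial of degree at most $m$ and size at most $K$. Put
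\[
\tau_m=(d+1)^{d+1}(d^2+dm+\nu+3).
\]

\begin{thm}\label{kam}
On a set $\cO$ with $\PP(\cO)\ge1-\eps^c$ there is a model $(N+P,\uu)$ of width $s=s_0/2$ such that $P$ is high and
\begin{equation}\label{close}
|P|_s+|\uu-\uu_0|_s+\sup_a\,[\Omega_a-\lambda_a]\le\eps^{1/3}.
\end{equation}
If \eqref{room} holds, then $\PP(\mathcal R(m,K,\tau_m))\le C_mK^{-2}$ for $m\ge3$ and $1\le K\le K_*$, with $C_m$ independent of $K_*$.
\end{thm}

For $L\ge1$ give $H^p$ the weights $w_a=\max(|a|,L)^p$; the standard norm is $L=1$. Define
\[
\|y\|^2=\sum_{\cA}\frac{w_a^2r_a^2}{4q_a}+\sum_{\cL}w_a^2|z_a|^2,\qquad\|(\dot\varphi,y)\|^2=\sum_{\cA}w_a^2q_a\dot\varphi_a^2+\|y\|^2 .
\]
Then the differential $d\Psi_0(\varphi,0)$ is a real linear isometry onto $H^p$.

\begin{thm}\label{long}
Let $(N+P,\uu)$ be a model of width $s$ with $P$ high. Let $\tau\ge d$, $p\ge3M\tau$ and $\gamma>0$. Assume:
\begin{enumerate}
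\item[(a)] each $d\Psi(\varphi,0)$ is within $1/10$ of an isometry onto $H^p$;
\item[(b)] $|D|\ge\gamma\,(\mathrm{size})^{-\tau}$ for all unbalanced zero momentum monomials of degree at most $M+2$ and size at most $K_*$. If $P$ does not depend on $\varphi$, this is required only for $k=0$.
\end{enumerate}
Then $\cT=\Psi(\T^n\times\{0\})$ satisfies \eqref{stab} for $0<\delta<\delta_0$ with $\delta^{-3M/p}\le K_*$. Apart from the fixed data, $\delta_0$ depends only on $M,p,L,\tau,\gamma,s$ and a bound for $|P|_s$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main}\,\textup{(i), (ii)}]
Take the model of Theorem \ref{kam}. We have $w_0\le w_a$ and $w_{a+b}\le(1+|b|/L)^pw_a$. The domination in Lemma \ref{norm}, applied to the terms of degree at most one in $\uu-\uu_0$, therefore gives
\[
\|d\Psi(\varphi,0)-d\Psi_0(\varphi,0)\|\le C\eps^{1/3}\sup_k\,(1+|\pi k|/L)^pe^{-s|k|/2}.
\]
For $L=C_1p$ with $C_1$ large the supremum equals $1$. For $L=1$ it is a constant depending on $p$. So (a) holds for all $p$ in the first case, and for $\eps<\eps_1(p)$ in the second.

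In particular $\Psi$ is a local diffeomorphism along $y=0$ for every $p>d/2$. The torus $\cT$ is embedded, being $C^1$-close to the unperturbed one. Since $P$ is high, $y=0$ is invariant and carries the flow $\dot\varphi=\omega$. The linearized equations are $\dot r=0$, $\dot z_a=\ii\Omega_az_a$ and $\dot\varphi=\partial_r^2P|_{y=0}\,r$. With Lemma \ref{inv}(a) this proves (i).

For (ii), choose integers $K_m$ with $\sum_{m\ge3}C_m\sum_{K\ge K_m}K^{-2}\le\eps$. Remove $\mathcal R(m,K,\tau_m)$ for all $m\ge3$ and all integers $K_m\le K\le K_*$. Let $m=M+2$. If $K_*\ge K_m$, then (b) holds with $\tau=\tau_m$ and $\gamma=(2K_m)^{-\tau}$. Since $p\ge3M\tau_m$, Theorem \ref{long} applies. If $K_*<K_m$, there is nothing to prove once $\delta_0\le K_m^{-p/(3M)}$.
\end{proof}

\section{The homological equations}\label{s3}

In this section $(N+R+P,\uu)$ is a model on $\cO$ of width $s\in[s_0/2,s_0]$. We assume that $R$ is low, $P$ is high, \eqref{close} holds, and $|R|_s\le\eta\le1$.

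\subsection{Comparison of the normal frequencies}
For $K,X\ge1$ write $a\sim_{K,X}a'$ if, for every $b\in\Z^d$ with $|b|\le K$,
\[
a\cdot b=a'\cdot b\qquad\text{or}\qquad\min(|a\cdot b|,|a'\cdot b|)\ge X .
\]
If $a\neq a'$, testing with the coordinate vectors gives $|a|,|a'|\ge X$. Put $\tilde\Omega_a=\Omega_a-|a|^2$.

\begin{lem}\label{compare}
If $a,a'\in\cL$ and $a\sim_{K,X}a'$, then $|\tilde\Omega_a-\tilde\Omega_{a'}|\le C(\eta+X^{-1}+e^{-cK})$ on $\cO$.
\end{lem}

\begin{proof}
Fix $V$ and assume $a\ne a'$. Let $\psi_k$ and $\chi_k$ be the coefficients of $e^{\ii k\cdot\varphi}z_a$ in $\uu$ and $\bar\uu$. By \eqref{close} they are $O(e^{-s|k|})$, and $\psi$ is within $C\eps^{1/3}$ in $\ell^1(\Z^{\cA})$ of the indicator of $k=0$. Let $U(\varphi)$ be the part of $\uu$ of degree zero. Let $W$ and $B$ be the sequences of Fourier coefficients of the real function $F'(|U|^2)+F''(|U|^2)|U|^2$ and of $F''(|U|^2)U^2$.

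The terms of degree one in $\{P,\uu\}$ come from $\partial_rP\cdot\partial_\varphi U$ and do not contain $z$. So the coefficients of $e^{\ii k\cdot\varphi}z_a$ in \eqref{model} and in its conjugate give
\begin{align*}
(k\cdot\omega+\Omega_a-\lambda_{a+\pi k})\psi_k&=\eps(W*\psi+B*\chi)_k+O(\eta),\\
(k\cdot\omega+\Omega_a+\lambda_{-a-\pi k})\chi_k&=O(1),
\end{align*}
with errors measured in $\ell^1$. Since $\Omega_a+\lambda_{-a-\pi k}\ge|a|^2-C$, the second equation gives $\chi=O(|a|^{-2})$. Also $|\hat V(a+\pi k)|\le C\langle k\rangle/|a|$. The first equation therefore becomes
\begin{equation}\label{eigen}
\tilde\Omega_a\psi=\mathcal H\psi+2(a\cdot\pi k)\psi+O(\eta+X^{-1}),\qquad\mathcal H=|\pi k|^2-k\cdot\omega+\eps W*{}.
\end{equation}
In particular $\sum_k|a\cdot\pi k|\,|\psi_k|\le C$. The same holds for $a'$ and its sequence $\psi'$. The operator $\mathcal H$ is symmetric and does not depend on $a$. Hence
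\[
(\tilde\Omega_a-\tilde\Omega_{a'})\langle\psi,\psi'\rangle=2\sum_k(a\cdot\pi k-a'\cdot\pi k)\,\psi_k\overline{\psi'_k}+O(\eta+X^{-1}).
\]
In a nonzero term either $|\pi k|>K$, or both $|a\cdot\pi k|$ and $|a'\cdot\pi k|$ are at least $X$. In either case $|\psi_k|+|\psi_k'|\le C(e^{-cK}+X^{-1})$. So the sum is at most
\[
C(e^{-cK}+X^{-1})\sum_k\big(|a\cdot\pi k|\,|\psi_k|+|a'\cdot\pi k|\,|\psi'_k|\big)\le C(e^{-cK}+X^{-1}).
\]
Finally $|\langle\psi,\psi'\rangle|\ge1/2$.
\end{proof}

\begin{lem}\label{cover}
Let $1\le X_0\le\dots\le X_{d+1}$ and $K\ge1$. Then $\Z^d$ can be partitioned into classes, each with a level $i\in\{0,\dots,d\}$, with the following properties. There are at most $C(K^dX_i)^d$ classes of level $i$, and $a\sim_{K,X_{i+1}}a'$ for any two points of such a class.
\end{lem}

\begin{proof}
Let $G_i(a)$ be the real span of $\{b\in\Z^d:|b|\le K,\ |a\cdot b|<X_i\}$. These $d+2$ subspaces of $\mathbb R^d$ increase with $i$, so $G_i(a)=G_{i+1}(a)$ for some $i\le d$. Choose $b_1,\dots,b_d$, possibly zero, which lie in the set defining $G_i(a)$ and span $G_i(a)$. Label $a$ by $i$, the vectors $b_j$ and the integers $a\cdot b_j$. The number of labels is as claimed. If $a,a'$ have the same label, then $G_{i+1}(a)=G_{i+1}(a')$ and $a-a'$ is orthogonal to this space. For $b$ outside it with $|b|\le K$, both $|a\cdot b|$ and $|a'\cdot b|$ are at least $X_{i+1}$.
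\end{proof}

\subsection{The measure estimate}

\begin{prop}\label{measure}
Let $m\ge2$ and $K\ge1$. If $m\ge3$, assume \eqref{room} and $K\le K_*$. If $m=2$, put $\nu=0$ in $\tau_2$. If $\eta\le K^{-\tau_m}$, then $\PP(\mathcal R(m,K,\tau_m))\le C_mK^{-2}$.
\end{prop}

\begin{proof}
Constants may now depend on $m$, and on $c_0,\nu$ if $m\ge3$. We may assume that $K$ is large. Among the monomials defining $\mathcal R$, only those with $|D|\le1$ for some $V$ matter. We ignore the factor $r^\alpha$, which does not affect $D$.

\textbf{Step 1: one monomial.} We claim that
\begin{equation}\label{one}
\PP(V\in\cO:|D|\le\gamma)\le CK^\nu\gamma\qquad(\gamma>0).
\end{equation}
Let $\kappa'$ be the restriction of $\kappa$ to $\cA\cup\{|a|\le\max(\mu_3,C_*)\}$, with $C_*$ large in terms of $C_0$. Then $|\kappa-\kappa'|_{\ell^1}\le2$. If $\kappa'=0$, zero momentum forces $D=\pm(\Omega_a+\Omega_{-a})$ with $|a|>C_*$, so $|D|>1$. Thus $\kappa'\ne0$. By \eqref{close}, on any line $t\mapsto\hat V+t\operatorname{sgn}\kappa'$ the difference quotients of $D$ are at least
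\[
|\kappa'|_{\ell^1}-\eps^{1/3}(|\kappa'|_{\ell^1}+2)\ge1/2 .
\]
So $|D|\le\gamma$ confines $t$ to an interval of length $4\gamma$. Each such line enters the box $\prod_{\kappa'_a\ne0}I_a$ through a face. Integrating over the faces bounds the probability by $4\gamma\sum_{\kappa_a'\neq0}|I_a|^{-1}$, which gives \eqref{one}.

\textbf{Step 2: grouping.} Put two monomials in the same group if they have the same $k$, $l$, signs $\sigma_i$ and indices $a_3,\dots,a_l$, and, when $l\ge2$, the same integer $\sigma_1|a_1|^2+\sigma_2|a_2|^2$. This integer is $O(K^2)$, and $k$ takes $O(K)$ values. So there are at most $CK^{dm+1}$ groups. By zero momentum, a group with $l\le1$ has one member, and otherwise $a_1$ determines the member. If $\sigma_1=\sigma_2$, then $|a_1|\le CK$. If $\sigma_1=-\sigma_2$, then $a_2-a_1$ is a fixed vector of length at most $CK$, and two members satisfy
\begin{equation}\label{diff}
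D-D'=\sigma_1(\tilde\Omega_{a_1}-\tilde\Omega_{a_1'})+\sigma_2(\tilde\Omega_{a_2}-\tilde\Omega_{a_2'}).
\end{equation}

\textbf{Step 3: summation.} Let $\beta=d^2+dm+\nu+3$ and $X_i=K^{\beta(d+1)^i}$. Then $X_{i+1}=X_i^{d+1}$ and $X_{d+1}=K^{\tau_m}$. Split each group according to the class of $a_1$ in Lemma \ref{cover}. Consider two distinct members in a class of level $i$. They have $|a_1|\ge X_{i+1}$, so $\sigma_1=-\sigma_2$. As $X_{i+1}$ is much larger than $K^2$, they also have $a_2\sim_{K,X_{i+1}/2}a_2'$. Lemma \ref{compare} and \eqref{diff} give $|D-D'|\le C/X_{i+1}$ on $\cO$. It is therefore enough to exclude $|D|\le C/X_{i+1}$ for one member of each class. By \eqref{one} the total probability is at most
\[
CK^{dm+1}\sum_{i=0}^d(K^dX_i)^d\,\frac{K^\nu}{X_{i+1}}\le\frac{CK^{d^2+dm+\nu+1}}{X_0}=CK^{-2}.\qedhere
\]
\end{proof}

\subsection{Solution of the homological equation}
Let $h$ be small and $K=h^{-2n}$. Let $f^{\mathrm{nr}}$ be the part of a Hamiltonian $f$ made of the nontrivial monomials of degree at most $2$ with $|k|\le h^{-2}$. Exponents written $O(1)$ depend only on $d$ and $n$.

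\begin{lem}\label{homol}
On $\cO\setminus\mathcal R(2,K,\tau_2)$ the equation
\[
\{N,S\}=(R+\{S,P\})^{\mathrm{nr}}
\]
has a Hamiltonian solution $S$ with $|S|_{s-2h}+|\{S,P\}|_{s-3h}\le h^{-O(1)}\eta$.
\end{lem}

\begin{proof}
Let $\Gamma f$ be obtained from $f^{\mathrm{nr}}$ by dividing each monomial by $\ii D$. This preserves reality. Since $[1/D]\le CK^{2\tau_2+1}$, the operator $\Gamma$ has norm $h^{-O(1)}$ at every width. It suffices to solve $S=\Gamma R+\Gamma\{S,P\}$. The map $\Gamma_P:f\mapsto\Gamma\{f,P\}$ raises the degree and takes values of degree at most $2$, so $\Gamma_P^3=0$. Take $S=(1+\Gamma_P+\Gamma_P^2)\Gamma R$ and use \eqref{lie}.
\end{proof}

\section{Proof of the KAM theorem \ref{kam}}\label{s4}

\begin{lem}[KAM iterative lemma]\label{step}
There is $\vartheta=\vartheta(d,n)>0$ with the following property. In the setting of section \ref{s3}, let $\eta>0$ be small and $h=\eta^\vartheta$. After removing from $\cO$ a set of probability at most $Ch$, there is a model $(N_++R_++P_+,\uu_+)$ of width $s_+=s-5h$, with $R_+$ low and $P_+$ high, such that
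\[
|R_+|_{s_+}\le\eta^{3/2},\qquad|P_+-P|_{s_+}+|\uu_+-\uu|_{s_+}+\sup_a\,[\Omega^+_a-\Omega_a]\le\eta^{1/2}.
\]
\end{lem}

\begin{proof}
Choose $\vartheta$ so small that $\eta\le K^{-\tau_2}$ for $K=h^{-2n}$, and that every factor $h^{-O(1)}$ here and in Lemma \ref{homol} is at most $\eta^{-1/4}$. Remove $\mathcal R(2,K,\tau_2)$, which has probability at most $Ch$ by Proposition \ref{measure}. Take $S$ from Lemma \ref{homol}, and put $Q=R+\{S,P\}$ and $\uu_+=e^{\ad_S}\uu$. Since $\{S,N\}=-Q^{\mathrm{nr}}$,
\begin{gather*}
e^{\ad_S}(N+R+P)=N+P+(Q-Q^{\mathrm{nr}})+\mathcal E,\\
\mathcal E=\sum_{j\ge2}\frac1{j!}\ad_S^{j-1}(\{S,P\}-Q^{\mathrm{nr}})+\sum_{j\ge1}\frac1{j!}\ad_S^jR .
\end{gather*}
By \eqref{lie}, $|Q|_{s-3h}+|\uu_+-\uu|_{s_+}\le h^{-O(1)}\eta$ and $|\mathcal E|_{s_+}\le h^{-O(1)}\eta^2$. By Lemma \ref{inv}(b) the new pair is a model.

The low monomials of $Q-Q^{\mathrm{nr}}$ are of two kinds. The trivial ones are $1$, $r_a$ and $|z_a|^2$, and we add them to $N$. The others have $|k|>h^{-2}$, so their sum has norm at most $e^{-1/h}|Q|_{s-3h}\le\eta^2$ at width $s_+$. Let $R_+$ be this sum plus the low part of $\mathcal E$, and add all high terms to $P$.
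\end{proof}

\begin{proof}[Proof of Theorem \ref{kam}]
Start from $(H_0,\uu_0)$, with width $s_0$ and $\eta_0=C\eps$, and apply Lemma \ref{step} with $\eta_{j+1}=\eta_j^{3/2}$. We have $\sum\eta_j^{1/2}\le C\eps^{1/2}$ and $\sum\eta_j^\vartheta\le C\eps^\vartheta$. So \eqref{close} holds at every step, the widths stay above $s_0/2$, and the total probability removed is at most $C\eps^\vartheta$. On the remaining set the frequencies converge uniformly, $P_j$ and $\uu_j$ converge at width $s_0/2$, and $R_j\to0$. Each coefficient of \eqref{model} passes to the limit. The last assertion is Proposition \ref{measure} with $\eta=0$.
\end{proof}

\section{Long time stability of the KAM tori}\label{s5}

In this section we prove Theorem \ref{long}. Constants may depend on the quantities on which $\delta_0$ is allowed to depend. A zero momentum series of bounded degree has \emph{type} $(\beta,\beta')$, where $\beta,\beta'\ge0$, if its coefficients are at most $C_j\langle k\rangle^{-j}\mu_3^\beta\mu_1^{\beta'}$ for every $j$. For example, the homogeneous parts of $P$ have type $(0,0)$, and $E_2=\|y\|^2$ has type $(0,2p)$.

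\begin{lem}\label{type}
Types add under the Poisson bracket. If $f$ is homogeneous of type $(\beta,2p)$ with $\beta\le p-d$, then $f$ and $\partial_\varphi f$ are given by absolutely convergent bounded multilinear forms in $y$.
\end{lem}

\begin{proof}
Consider two monomials, with Fourier modes $k'$ and $k''$, contracted along an index $b$. By zero momentum $\langle b\rangle\le C\langle k'\rangle\langle b'\rangle$, where $b'$ is the largest remaining index of the first monomial ($b'=0$ if there is none). Hence each $\mu_i$ of the second monomial is at most $C\langle k'\rangle$ times the $\mu_i$ of the result, and symmetrically. In the $(\varphi,r)$ part of the bracket no index is lost. As in Lemma \ref{norm}, for fixed $k'$ only boundedly many terms contribute to a given coefficient. The rapid decay absorbs the powers of $\langle k'\rangle$ and $\langle k''\rangle$. This proves the first claim.

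Zero momentum also gives $\mu_1\le C\langle k\rangle\mu_2$, so $\mu_1^{2p}\le C\langle k\rangle^p\mu_1^p\mu_2^p$. If $l\le1$ the second claim is immediate. Otherwise fix $k$, the signs and $a_3,\dots,a_l$. Then $a_1$ and $a_2$ determine each other, and we sum over $a_1$ by the Cauchy--Schwarz inequality. The other sums are bounded using $\sum_a\langle a\rangle^\beta|z_a|\le C\|y\|$.
\end{proof}

\begin{lem}\label{integral}
Let $H=N+P$ be as in Theorem \ref{long}. There is a real function $E(\varphi,y)$ such that, near $y=0$ and along the orbits of $H$,
\[
\big|E-\|y\|^2\big|\le C\|y\|^3,\qquad\big|\tfrac d{dt}E\big|\le C\big(\|y\|^{M+3}+K_*^{-p/3}\|y\|^3\big).
\]
\end{lem}

\begin{proof}
Put $m=M+2$. We work with formal series in $y$, and write $O_{m+1}$ for terms of degree greater than $m$. We apply successively $e^{\ad_{S_i}}$, $i=3,\dots,m$, with $S_i$ homogeneous of degree $i$, and keep the following property:
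\begin{equation}\label{induct}
\text{for $j\ge3$, the part of degree $j$ of the Hamiltonian has type $(2(j-3)\tau,0)$.}
\end{equation}
At step $i$, take the unbalanced terms of degree $i$ and size at most $K_*$, divide each by $\ii D$, and call the sum $S_i$. By (b), $S_i$ has type $((2i-5)\tau,0)$. The bracket $\{S_i,N\}$ cancels the chosen terms, and all other new terms have degree greater than $i$. The operator $\ad_{S_i}$ raises the degree by at least $i-2$ and raises $\beta$ by less than $2(i-2)\tau$. Applied to the terms $r_ar_b$ of $P$, it gives degree $i+1$ and type $((2i-5)\tau,0)$. So \eqref{induct} is preserved. If $P$ does not depend on $\varphi$, only $k=0$ ever occurs.

Let $T$ be the composed transformation. Then $TH=N+Z+Z'+O_{m+1}$, where $Z$ is balanced and $Z'$ consists of terms of degree $3,\dots,m$ and size greater than $K_*$. Since $w_a$ depends only on $|a|$, we have $\{N+Z,E_2\}=0$. Hence
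\[
\{H,T^{-1}E_2\}=T^{-1}\{Z',E_2\}+O_{m+1}.
\]
Let $E$ be the part of $T^{-1}E_2$ of degree at most $m$. Each added degree costs at most $2\tau$, so $E$ has type $(2M\tau,2p)$. As $\ad_H$ does not lower the degree and $\ad_N$ preserves it,
\begin{equation}\label{HE}
\{H,E\}=K_*^{-p/3}Y+\{P,E\}_{>m}.
\end{equation}
Here the last term is the part of $\{P,E\}$ of degree greater than $m$, and $K_*^{-p/3}Y$ is the part of $T^{-1}\{Z',E_2\}$ of degree at most $m$ (with $Y=0$ if $K_*=\infty$). On the monomials of $Z'$ we have $K_*\le\langle k\rangle^n\mu_3$. So $Y$ has type $((2M-2)\tau+p/3,2p)$, uniformly in $K_*$, and its terms have degree at least $3$.

Since $p\ge3M\tau$ and $\tau\ge d$, Lemma \ref{type} applies to $E$ and $Y$. It gives $|E-E_2|+|Y|\le C\|y\|^3$. The bracket $\{P,E\}$ is the derivative of $E$ along the vector field of $P$. By Lemmas \ref{norm} and \ref{type} it converges absolutely, with bounded sum, on a fixed ball. By scaling, $|\{P,E\}_{>m}|\le C\|y\|^{m+1}$. By \eqref{HE} the series $\{N,E\}$ converges in the same sense, so \eqref{chain} applies to $E$.
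\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
Suppose $\|u(0)-\Psi(\varphi_0,0)\|_{H^p}<\delta$. By (a) and Lemma \ref{norm}, on a ball of fixed radius around any point $(\varphi,0)$ the differential $d\Psi$ is within $1/5$ of one isometry onto $H^p$. By the contraction principle, $u(0)=\Psi(\varphi(0),y(0))$ with $\|y(0)\|\le5\delta/4$.

Follow the orbit of $H$ through this point. By assumption $K_*^{-p/3}\le\delta^M$. As long as $\|y\|\le2\delta$ and $|t|\le\delta^{-M}$, Lemma \ref{integral} gives, for small $\delta$,
\[
\|y(t)\|^2\le\|y(0)\|^2+C\delta^3+C|t|\,\delta^{M+3}\le(3\delta/2)^2 .
\]
So the orbit exists and obeys this bound for all $|t|\le\delta^{-M}$. By Lemma \ref{inv}(a) and uniqueness for \eqref{nls} in $H^p$, its image under $\Psi$ is $u(t)$. Therefore
\[
d_{H^p}(u(t),\cT)\le\|\Psi(\varphi(t),y(t))-\Psi(\varphi(t),0)\|_{H^p}\le\tfrac65\cdot\tfrac32\,\delta<2\delta .\qedhere
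\]
\end{proof}

\section{Plane waves and analytic potentials}\label{s6}

\subsection{Proof of Theorem \ref{main}(iii)}
Here $\cA=\{0\}$ and no iteration is needed. We follow \cite{FGL}, where $V=0$, in the choice of coordinates and in using the amplitude as a parameter. The use of the smallest unbalanced index is borrowed from \cite{BeG}.

If $F$ is affine, every $|u_a|$ is conserved and the claim is clear. Otherwise $qF''(q)$ is not constant. Take $q$ uniformly distributed in a compact interval of $(0,\infty)$ on which $(qF''(q))'\ne0$, and put $g=\eps qF''(q)$. Probabilities now refer to the pair $(V,q)$. For $a\neq0$ let
\[
\xi_a=\tfrac12(\lambda_a+\lambda_{-a})-\lambda_0 .
\]
Removing a set of probability $O(\sqrt\eps)$, we may assume that $|\xi_a|\ge\sqrt\eps$ for all $a\ne0$.

\textbf{Step 1: the model.} Use the canonical coordinates $(\varphi,r,v)$ given by
\[
\uu=e^{\ii\varphi}\Big(\big(q+r-\textstyle\sum_{a\ne0}|v_a|^2\big)^{1/2}+\sum_{a\ne0}v_a\Big).
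\]
Since $\int|u|^2=q+r$, the Hamiltonian equals, up to a constant and high terms,
\[
(\lambda_0+\eps F'(q))r+\sum_{a\ne0}\Big((\lambda_a-\lambda_0+g)|v_a|^2+g\operatorname{Re}(v_av_{-a})\Big).
\]
Substitute $v_a=z_a\cosh\theta_a-\bar z_{-a}\sinh\theta_a$, where $\tanh2\theta_a=g/(\xi_a+g)=O(\sqrt\eps)$. This canonical change gives a model $(N+P,\uu)$ of some fixed small width, with $P$ high and independent of $\varphi$. For $a\ne0$,
\begin{equation}\label{bog}
\Omega_a=\tfrac12(\lambda_a-\lambda_{-a})+\xi_a\sqrt{1+2g/\xi_a}=|a|^2+g-\lambda_0+O(|a|^{-1}).
\end{equation}
The substitution couples only $a$ and $-a$, so hypothesis (a) of Theorem \ref{long} holds for $L=1$ and every $p$. Linear stability follows as in part (i).

\textbf{Step 2: one monomial.} Let $m\ge3$; constants may now depend on $m$ and $\eps$. For an unbalanced monomial with $k=0$, degree at most $m$ and size at most $K$, we claim that
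\begin{equation}\label{one2}
\PP(|D|\le\gamma)\le CK^{4m+4}\gamma^{1/m}\qquad(\gamma>0).
\end{equation}
Delete all pairs $z_a\bar z_a$. Fix $\varrho_m$ so large that the errors $O(|a|^{-1})$ in \eqref{bog} and below are at most $1/(10m)$ for $|a|>\varrho_m$.

Suppose first that $\kappa_b\ne0$ for some $|b|\le\varrho_m$. We may assume $|\kappa_b|\ge|\kappa_{-b}|$. Then
\[
|\partial D/\partial\hat V(b)|=|\kappa_b\cosh^2\theta_b+\kappa_{-b}\sinh^2\theta_b|\ge1
\]
on each of the at most two allowed intervals for $\hat V(b)$, and \eqref{one2} follows.

Suppose now that all $|a_i|>\varrho_m$, and let $\varrho$ be the smallest radius with $\sum_{|a_i|=\varrho}\sigma_i\ne0$. If $\varrho>K$, then by \eqref{bog} the indices with $|a_i|\le K$ contribute at most $1/10$ to $D$. The remaining one or two contribute at least $1/2$ in modulus, so \eqref{one2} is trivial. Let $\varrho\le K$, and put
\[
x_i=(\xi_{a_i}+2g)^{-1},\qquad\beta_i=\sigma_i\sqrt{\xi_{a_i}x_i}=\sigma_i+O(|a_i|^{-1}).
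\]
For $j\ge1$ we have $\partial_g^jD=c_j\sum_i\beta_ix_i^{j-1}$, with absolute constants $c_j\ne0$. Write
\[
\sum_i\frac{\beta_i}{\zeta-x_i}=\frac{\Theta(\zeta)}{\prod_i(\zeta-x_i)} .
\]
Expansion at $\zeta=\infty$ shows that the coefficients of the polynomial $\Theta$ are at most $C\max_{1\le j\le m}|\partial_g^jD|$. We have $1/x_i=|a_i|^2+2g-\lambda_0+O(|a_i|^{-1})$. Hence the circle $|1/\zeta-(\varrho^2+2g-\lambda_0)|=1/2$ encloses exactly the $x_i$ with $|a_i|=\varrho$, and it stays at distance at least $cK^{-4}$ from every $x_i$. Integrating over it gives
\[
\tfrac12\le\Big|\sum_{|a_i|=\varrho}\beta_i\Big|\le CK^{4m}\max_{1\le j\le m}|\partial_g^jD| .
\]
The derivatives of orders $1,\dots,m+1$ are bounded. So the range of $g$ splits into $CK^{4m}$ intervals, on each of which $|\partial_g^jD|\ge cK^{-4m}$ for one $j\le m$. Now \eqref{one2} follows from the standard sublevel estimate (see \cite{CCW}): if $|f^{(j)}|\ge1$ on an interval, then $\{|f|\le\gamma\}$ has measure at most $C_j\gamma^{1/j}$ there.

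\textbf{Step 3: summation.} Put $X=K^{8dm^2}$ and $\tau=16d^2m^3$. Group the unbalanced zero momentum monomials with $k=0$ as in Proposition \ref{measure}. By \eqref{diff} and \eqref{bog}, the members of a group with $|a_1|\ge X$ have divisors within $C/X$ of one another. There are at most $CX^d$ other members. By \eqref{one2}, the probability that some $|D|<K^{-\tau}$ is at most
\[
CK^{dm+1}K^{4m+4}\big(X^{-1/m}+X^dK^{-\tau/m}\big)\le CK^{-2}.
\]
As in the proof of (ii), outside a set of probability $\eps$ hypothesis (b) holds for every $m=M+2$, with $K_*=\infty$ and $\gamma$ independent of $(V,q)$. By Fubini's theorem, a suitable $q$ exists for all $V$ outside a set of probability $O(\sqrt\eps)$. Theorem \ref{long} applies for $p\ge3M\tau=48d^2M(M+2)^3$. \qed

\subsection{Proof of Proposition \ref{counter}}
We use one resonant rectangle, dilated until the potential is negligible. This is the simplest case of the mechanism in \cite{CKSTT,Gu,Ha}. In $\Z^2\times\{0\}$ take
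\[
b_1=(1,1),\quad b_2=(2,1),\quad b_3=(1,2),\quad b_4=(2,2).
\]
Let $J=\lceil\log^2\delta\rceil$, and define $A$ by $\delta=2A(\sqrt5J)^p$. For $u=e^{\ii\lambda_0t}(1+v(t,Jx))$, equation \eqref{nls} becomes
\[
-\ii\dot v_a=(\lambda_{Ja}-\lambda_0)v_a+4\eps\big((v+\bar v+|v|^2)^3(1+v)\big)_a .
\]
Take $v(0,x)=A\sum_{i\le3}e^{\ii b_i\cdot x}$, so that $d_{H^p}(u(0),\cT)<\delta$.

Let $t_*=c_*/(\eps A^2)$, where $c_*$ is a small absolute constant. For small $\delta$ we have $t_*<\delta^{-3}$. Let $v^{\rm lin}$ be the solution with $\eps=0$. Duhamel's formula in the Wiener algebra shows that, on $[0,t_*]$,
\[
\|v\|_{\ell^1}\le6A,\qquad\|v-v^{\rm lin}\|_{\ell^1}\le Cc_*A ,
\]
with $C$ absolute. So the nonlinear term equals $4\eps(v^{\rm lin}+\overline{v^{\rm lin}})^3$ up to an error $C\eps(c_*+A)A^3$.

The only way to write $b_4$ as a sum of three of the vectors $\pm b_1,\pm b_2,\pm b_3$ is $b_2+b_3-b_1$. Moreover $|b_4|^2=|b_2|^2+|b_3|^2-|b_1|^2$. Hence the mode $b_4$ is forced with amplitude $24\eps A^3$ and with frequency mismatch
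\[
\hat V(Jb_2)+\hat V(Jb_3)-\hat V(Jb_1)-\hat V(Jb_4).
\]
As $V$ is analytic, the mismatch is exponentially small in $J$, and so it is less than $1/t_*$ in modulus for small $\delta$. Therefore
\[
|v_{b_4}(t_*)|\ge12c_*A-Cc_*(c_*+A)A\ge c_*A .
\]
It follows that $d_{H^p}(u(t_*),\cT)\ge c_*A(\sqrt8J)^p=\frac{c_*}2(8/5)^{p/2}\delta$. This exceeds $2\delta$ once $p$ is larger than an absolute constant. \qed

\end{document}
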